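\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\hX}{\hat X}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
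\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Primitive automorphism groups]
{Primitive automorphism groups of positive entropy on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a commutative group of automorphisms of a projective $n$-fold $X$ which contains an element of positive entropy and preserves no fibration. Suppose that $G$ has a cohomologically hyperbolic element, or $-K_X$ is pseudo-effective, or $X$ is minimal. We show that $(X,G)$ comes from an abelian variety, unless $n$ is even, $G$ has rank one, and its dynamical degrees have the shape found on hyperk\"ahler manifolds. The exception occurs in every even dimension.
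\end{abstract}

\subjclass[2020]{14J50, 32H50, 14E30, 14J32}
\keywords{automorphism group, topological entropy, primitive automorphism, abelian variety}

\maketitle

\section{Introduction}

Let $X$ be a normal complex projective variety of dimension $n$. It is {\it minimal} if it is $\Q$-factorial and terminal, and $K_X$ is nef. A group $G\le\Bir(X)$ is {\it primitive} if it preserves no rational fibration $X\dashrightarrow B$ with $0<\dim B<n$. It is {\it Kummer} if $X$ is birational to a quotient $A/F$ of an abelian variety by a finite group, in such a way that each $g\in G$ is induced by an automorphism of the variety $A$ normalizing $F$.

We write $d_k(g)$ for the dynamical degrees of $g\in\Aut(X)$; see \cite{DS}, \cite{Da}. The map $g$ has {\it positive entropy} if $d_1(g)>1$, and is {\it cohomologically hyperbolic} if one of the $d_k(g)$ is strictly larger than all the others. If $G\le\Aut(X)$ is commutative, its elements of null entropy form a subgroup $N(G)$, and $G/N(G)\cong\Z^{\oplus r(G)}$ with $r(G)\le n-1$.

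Our main results are Theorem \ref{ThA} and the numerical criterion behind it, Theorem \ref{ThB}.

\begin{theorem}\label{ThA}
Let $X$ be a normal projective variety of dimension $n\ge3$, and let $G\le\Aut(X)$ be commutative and primitive, with $r(G)\ge1$. Assume one of the following.
\begin{itemize}
\item[(a)] Some element of $G$ is cohomologically hyperbolic.
\item[(b)] $-K_X$ is $\Q$-Cartier and pseudo-effective.
\item[(c)] $X$ is minimal.
\end{itemize}
Then at least one of the following holds.
\begin{itemize}
\item[(1)] $G$ is Kummer.
\item[(2)] $n$ is even, $r(G)=1$, and $d_k(g)=d_1(g)^{\min(k,\,n-k)}$ for all $g\in G$ and all $k$.
\end{itemize}
\end{theorem}

Zhang \cite[Theorems 1.1 and 1.5]{Z2} obtained the Kummer structure in the case of maximal rank $r(G)=n-1$, where primitivity is automatic, for minimal threefolds and for smooth minimal pairs. In \cite{Z3} he extended this to all projective manifolds which are not rationally connected, and to the remaining ones under further conditions. See \cite{Zo} for K\"ahler threefolds and \cite{HL} for the rank $n-2$.

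Dinh, Hu and Zhang \cite[Problem 1.7(1)]{DHZ} asked for the classification of primitive groups of any rank $r\ge2$. Primitive automorphisms of positive entropy, the case $r=1$, are the subject of \cite[Problem 1.1]{Og1}; for threefolds see \cite{Le}, \cite{Og2}. Theorem \ref{ThA} covers the whole range $1\le r(G)\le n-1$, and it allows $X$ to be rationally connected.

\begin{corollary}\label{CorB}
Under the assumptions of Theorem $\ref{ThA}$, the group $G$ is Kummer in each of the following cases: $n$ is odd; $r(G)\ge2$; some $g\in G$ has $d_2(g)\ne d_1(g)^2$; some $g\in G$ has $d_1(g)\neq d_1(g^{-1})$.

In particular, every primitive cohomologically hyperbolic automorphism of an odd-dimensional normal projective variety is Kummer. So is every primitive automorphism of positive entropy of a minimal threefold.
\end{corollary}

\begin{remark}\label{rThA}
\begin{itemize}
\item[(1)] Case (c) is reduced to (b) by abundance. For $n=3$ this is the theorem of Miyaoka and Kawamata, and for $n\ge4$ it is the main result of the preprint \cite{OAI}. Nothing else below depends on that preprint.
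\item[(2)] Our conclusion is birational, and we treat commutative groups. We do not address the assertions of \cite{Z2} on solvable groups or on the finiteness of $N(G)$.
\end{itemize}
\end{remark}

We have not been able to remove the assumptions (a)--(c) altogether.

\begin{question}\label{Q}
Does Theorem \ref{ThA} hold without them?
\end{question}

The next theorem isolates the one intersection number which stands in the way. A {\it pseudo-automorphism} is a birational self-map which is an isomorphism in codimension one. The {\it numerical dimension} of a nef class $\theta$ is the largest $\nu$ with $\theta^\nu\not\equiv0$.

\begin{theorem}\label{ThB}
Let $G$ be a commutative primitive group of pseudo-automorphisms of a $\Q$-factorial terminal projective variety $X$ of dimension $n\ge3$. Let $\theta\ne0$ be a nef real class of numerical dimension $\nu<n/2$, such that $g^*\theta=\chi(g)\theta$ for a non-trivial character $\chi$ of $G$. Let $\omega$ be ample. Then
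$$K_X\cdot\theta^\nu\cdot\omega^{n-\nu-1}\ge0,$$
and if equality holds, then $G$ is Kummer.
\end{theorem}

The proof compares two scales attached to $L=\theta+\delta\omega$ as $\delta\to0$. Primitivity forces the Seshadri constant of $L$ to have order $\delta^{1-\nu/n}$. On the other hand, we construct many sections of $\Sym^k\cE\otimes\cO(mL)$, for each tensor bundle $\cE$, with $k/m$ as large as a constant times $\delta^{1/2}$. When $\nu<n/2$ the second scale is the larger one, and this forces a vector field to exist on a finite cover.

Several ideas are borrowed. The gap argument in Claim \ref{gap} follows \cite{EKL}, \cite{HK} and \cite{AI}. Claim \ref{frob} adapts to a flag bundle the Frobenius comparison of ranks along the diagonal, which was introduced in \cite{OAI} to prove canonical non-vanishing; see also \cite{CaP}. Claim \ref{flat} is in the spirit of \cite{HP}, and Claim \ref{van} uses Mumford's proof of Ramanujam's vanishing theorem. The bound on Cartier indices in Claim \ref{mmp} is an argument of \cite{HQZ}. Claims \ref{hodge} and \ref{hyp} rest on ideas from \cite{DS}, \cite{Z1} and \cite{Xi}.

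Both alternatives in Theorem \ref{ThA} are needed.

\begin{example}
Oguiso and Truong \cite{OT} constructed primitive Kummer automorphisms of positive entropy on a rational threefold and on a Calabi--Yau threefold.

Next let $h$ be an automorphism of positive entropy of a Wehler $K3$ surface $S$ of Picard number two, and let $m\ge2$. The induced automorphism of the Hilbert scheme $S^{[m]}$ is primitive by \cite{LB}. Its only periodic prime divisor is the Hilbert--Chow divisor. If it were Kummer, then $A/F$, being non-uniruled, would be canonical, with $A\to A/F$ \'etale in codimension one. So $A/F$ would be isomorphic in codimension one to $S^{[m]}$ or to $\Sym^mS$. This is impossible, because the smooth loci of these two varieties have finite fundamental groups.
\end{example}

\section{Proof of Theorems and Corollaries}

\begin{setup}\label{conv}
We denote a divisor and its pullbacks by the same letter. The bundle $\PP(\cE)$ parametrizes quotient lines, and $\zeta$ is its tautological class. An open set is {\it big} if its complement has codimension $\ge2$. Fibrations are rational maps with irreducible general fibres. A {\it tensor bundle} is a bundle associated with the frame bundle and an algebraic representation of $\GL_n$. We write $P_\sigma$ and $N_\sigma$ for the two parts of the divisorial Zariski decomposition \cite{Na}.

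For $A$ nef and big, $\varepsilon(A)$ is the Seshadri constant at a very general point. At such a point $mA$ separates jets of order $(\varepsilon(A)-o(1))m$. We use Siu's criterion: if $A,B$ are nef on a $d$-fold and $A^d>dA^{d-1}B$, then $A-B$ is big.

Let $\Phi$ be a product of $d-2$ nef real classes on a smooth projective $d$-fold, and let $A$ be nef with $A^2\Phi>0$. For slopes with respect to $\Phi A$, Harder--Narasimhan filtrations exist and tensor products preserve semistability; see \cite{GKP}, \cite{CP}. A semistable torsion-free sheaf $\cG$ of rank $r$ satisfies
\begin{equation}\label{bog}
2\ch_2(\cG)\,\Phi\le\frac{(c_1(\cG)\,\Phi A)^2}{r\,A^2\Phi}.
\end{equation}
For ample rational classes this is Bogomolov's inequality combined with the Hodge index theorem. In general, add small ample classes to the factors and apply that case to the Harder--Narasimhan quotients of $\cG$, whose slopes tend to that of $\cG$.
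\end{setup}

We begin with three general claims. In the first, ``$\ge0$'' and ``$\equiv0$'' are tested against products of ample classes.

\begin{claim}\label{hodge}
Let $\Psi$ be a limit of products of $j\le n-2$ nef classes on a projective $n$-fold $X$. Let $x,y$ be real divisor classes, and let $\omega$ be ample.
\begin{itemize}
\item[(1)] Suppose that $x\Psi$ and $y\Psi$ are $\ge0$ and non-zero, that $y^2\Psi\ge0$, $xy\Psi\equiv0$, and $x^2\Psi\omega^{n-2-j}\ge0$. Then $(x-cy)\Psi\equiv0$ for some $c>0$.
\item[(2)] If $\theta$ is nef, $\theta^j\not\equiv0$ and $x\theta^j\equiv0$, then $x\theta^j\equiv0$ on every resolution of $X$.
\end{itemize}
\end{claim}

\begin{proof}
(1) For ample $H_i$, the form $Q(u,v)=uv\Psi H_1\cdots H_{n-2-j}$ has exactly one positive eigenvalue. Hence $Q(x,x)\le0$, with equality only if $x$ and $y$ are proportional modulo the kernel of $Q$. As a multilinear function of the $H_i$, the number $Q(x,x)$ is $\le0$ on the ample cone and vanishes at an interior point. So it vanishes identically. Therefore the ratio of $x\Psi H_1\cdots H_{n-1-j}$ to $y\Psi H_1\cdots H_{n-1-j}$ is unchanged when one $H_i$ is replaced by another ample class, and so is constant.

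(2) Assume that $x\theta^j$ kills all products in which $k$ factors are arbitrary and the others come from $X$. Define $Q$ as above, with $k$ ample classes of the resolution and $n-2-j-k$ ample classes of $X$. Then $Q(x,x)=Q(x,\omega)=0<Q(\omega,\omega)$, so $x$ is in the kernel of $Q$. This is the assertion for $k+1$.
\end{proof}

\begin{claim}\label{count}
In any characteristic, let $Y=Y_0\supset\dots\supset Y_{d-1}=\Gamma$ be a full flag of smooth irreducible varieties, where the curve $\Gamma$ is projective. Suppose that the normal bundle of $Y_j$ in $Y_{j-1}$ has degree $h_j>0$ on $\Gamma$. Let $\cG$ be a vector bundle on $Y$ such that line subbundles of $\cG|_\Gamma$ have degree $\le\mu$. Then a space of sections of $\cG$ generating a subsheaf of rank $s$ has dimension at most
$$(1+o(1))\,\frac{s\,\mu^d}{d!\,h_1\cdots h_{d-1}}\qquad(\mu\to\infty).$$
\end{claim}

\begin{proof}
Filter the space by the successive orders of vanishing $(i_1,\dots,i_{d-1})$ along the flag. The leading terms of a given order generate a sheaf of rank $\le s$ on $\Gamma$, whose line subsheaves have degree $\le\mu-\sum i_jh_j$. They span a space of dimension at most $s\max(0,\mu+1-\sum i_jh_j)$. Now sum over all orders.
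\end{proof}

\begin{claim}\label{gap}
Let $P$ be a big $\Q$-divisor on a smooth projective variety $Y$ of dimension $d\ge2$, and put $s=\vol(P)^{1/d}$. Let $A$ be $1/m$ times the moving part of $|mP|$ on a resolution, with $A^d\ge s^d/2$. Let $\Sigma\subset\Bir(Y)$ contain the identity, and suppose that $\vol(P+g^*P)\le\kappa s^d$ for all $g\in\Sigma$.

There is $c=c(d,\kappa)>0$ such that either $\varepsilon(A)\ge cs$, or there is a $\Sigma$-invariant fibration whose fibre $Z\ne Y$ through a very general point $y$ has the following properties.
\begin{itemize}
\item[(i)] $Z$ contains a curve $\Gamma\ni y$ with $A\cdot\Gamma<s\mult_y\Gamma$.
\item[(ii)] $Z$ is an irreducible component of the base locus of a subsystem of some $|m'P|$ whose members have multiplicity $\ge csm'$ along $Z$.
\end{itemize}
\end{claim}

\begin{proof}
Let $A'$ be $1/m'$ times the moving part of some $|m'P|$, and let $g\in\Sigma$. On a common resolution, $d\,g^*A'\cdot A^{d-1}\le(A+g^*A')^d\le\kappa s^d$. So $\lambda A-g^*A'$ is big for $\lambda=3\kappa$, and is represented by an effective divisor missing $y$.

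Let $B_t(y)$ be the intersection of all effective $D\sim_\Q P$ with $\mult_yD>t$. It is a proper subset if $t<s$. We use the differentiation lemma (\cite[Proposition 2.3]{EKL}, \cite[\S3]{AI}): for $y$ very general, if $Z$ is a component of $B_t(y)$ through $y$ and $\mult_yD>t'$, then $\mult_ZD\ge t'-t$.

Put $t_i=(\lambda+2)^{-i}s$ and $c=\lambda^{-1}(\lambda+2)^{-d}$. Suppose that $\varepsilon(A)<cs$, and take $\Gamma\ni y$ with $A\cdot\Gamma<cs\mult_y\Gamma$. Then $A'\cdot\Gamma<t_d\mult_y\Gamma$ for every $A'$, so $\Gamma\subset B_{t_d}(y)$. Thus the $d$ numbers $\dim_yB_{t_i}(y)$, $1\le i\le d$, lie between $1$ and $d-1$. Two consecutive ones agree, say for $t$ and $t'=(\lambda+2)t$.

Let $Z$ be a component of $B_t(y)$ through $y$ of maximal dimension. It is also a component of $B_{t'}(y)$, and (ii) follows. For very general $z\in Z$, the differentiation lemma gives $B_{\lambda t}(z)\subset B_{t'}(y)$. Comparing dimensions, we get $B_t(z)=B_{\lambda t}(z)=Z$ near $z$. So these subvarieties $Z=Z_y$ are the fibres of a fibration, and (i) holds. The first paragraph shows that $g(Z_y)\subset B_{\lambda t}(gy)$ for $g\in\Sigma$. Hence $g(Z_y)=Z_{gy}$.
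\end{proof}

\begin{setup}\label{start}
{\bf Proof of Theorem \ref{ThB}}
\end{setup}

We may assume that $\omega$ is very ample. Put
$$\Phi=\theta^\nu\omega^{n-\nu-2},\qquad\gamma=\Phi\,\omega.$$
Since $\theta$ is nef, the negativity lemma shows that $g^*\theta=\chi(g)\theta$ also holds on a resolution of $g$.

Let $\hX\to X$ be a resolution which is an isomorphism over the smooth locus. Let $T$, $\Omega$ and $K$ be its tangent bundle, cotangent bundle and canonical class. As $X$ is smooth in codimension two, the product of an exceptional divisor with $n-2$ classes from $X$ is zero. Fix a very ample divisor $H$ on $\hX$ which is a multiple of $\omega$ minus an exceptional divisor. We replace it by a multiple when necessary. Since $H\Phi$ is proportional to $\gamma$, the class $B\Phi$ is bounded in norm by a constant times $B\gamma$ for pseudo-effective $B$.

Let $\delta>0$ be small, with $\sigma:=\delta^{1-\nu/n}$ rational. Because $0<\nu<n/2$,
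$$\delta\ll\sigma\ll\sqrt\delta.$$
Choose a $\Q$-divisor $L$ on $X$ such that $L-\theta-\delta\omega$ and $\theta+(\delta+\delta^2)\omega-L$ are ample. The letter $C$, and the constants implicit in $O$, $\lesssim$ and $\asymp$, are independent of $\delta$. We have $L^n\asymp\sigma^n$ and $L\gamma\asymp\delta$. Moreover, $L^{n-1}$ is a positive multiple of $\gamma$, plus $\sigma^n$ times a bounded sum of products of nef classes. In particular, for a fixed divisor $M$,
\begin{equation}\label{deg}
M\gamma=0\quad\Longrightarrow\quad|M\cdot L^{n-1}|\lesssim L^n.
\end{equation}

The image of $G$ in $\GL(\Cl(X)/{\equiv})$ is a commutative group of integer matrices, and so is finitely generated. Let $\Sigma\subset G$ be the preimage of a finite generating set containing $1$.

\begin{claim}\label{sesh}
\begin{itemize}
\item[(1)] $\varepsilon(L)\gtrsim\sigma$.
\item[(2)] $\theta$ is positive on every curve through a very general point. Consequently, if $\chi(g)\neq1$, no lift of $g$ to a finite cover preserves an irreducible covering family of curves.
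\item[(3)] For every foliation $\cF\subseteq T$, the class $K_\cF+CL/\sigma$ is pseudo-effective.
\end{itemize}
\end{claim}

\begin{proof}
The class $CL-g^*L$ is pseudo-effective on $X$ for $g\in\Sigma$. So (1) follows from Claim \ref{gap} and primitivity. A curve of $\theta$-degree zero has $L$-degree $O(\delta)$, and (2) follows.

Let $\cF$ have rank $r$. By (1), the bundle of $k$-jets of $\cO(mL)$ along $\cF$ is generically generated by global sections, for large $m$ and some $k\asymp\sigma m$. Its determinant is a positive multiple of $mL+\frac k{r+1}K_\cF$. This gives (3).
\end{proof}

Letting $\delta\to0$, we get $K_\cF\gamma\ge0$, and in particular $K\gamma\ge0$. {\it From now on we assume that $K\gamma=0$ and that $G$ is not Kummer, and we seek a contradiction.}

By (3), $K\Phi\equiv0$. If the maximal destabilizing subsheaf of $T$ had positive $\gamma$-slope, it would be a foliation with $K_\cF\gamma<0$. So $T$, and hence every tensor bundle, is $\gamma$-semistable of degree zero. Let $\Gamma_0\subset X$ be a general complete intersection curve of large multiples of $L$. The expansion of $L^{n-1}$ and the Mehta--Ramanathan theorem show that, for a fixed tensor bundle $\cE$,
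\begin{equation}\label{slopes}
\text{the Harder--Narasimhan slopes of $\cE|_{\Gamma_0}$ are }O(L\cdot\Gamma_0).
\end{equation}

Call an effective divisor {\it null} if its $\gamma$-degree is zero. A prime divisor of $X$ is null exactly when $\theta$ has numerical dimension $<\nu$ on it. So $G$ permutes these divisors.

\begin{claim}\label{fin}
\begin{itemize}
\item[(1)] If every element of $G$ lifts to a finite Galois cover $\tilde X\to X$, then a resolution of $\tilde X$ has irregularity zero. In particular $\Cl(X)$ is finitely generated.
\item[(2)] There are only finitely many $G$-periodic prime divisors on $X$, and only finitely many null ones. No null divisor moves in a pencil.
\end{itemize}
\end{claim}

\begin{proof}
(1) A fibration on $\tilde X$ which is invariant under all lifts of all elements of $G$ descends to $X$, and so is trivial. Thus a non-constant Albanese map would be generically finite, and the Kodaira dimension would be $0$ or $n$. It is not $n$, because $G$ is infinite. By \cite{Ka1}, $\tilde X$ would be birational to its Albanese variety, and $G$ would be Kummer.

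(2) Infinitely many periodic divisors would give, by (1), a linear equivalence between two distinct invariant effective divisors, and hence an invariant pencil. Likewise infinitely many null divisors would give a pencil of null divisors. Its member through a very general point has $L$-degree at least $\varepsilon(L)^{n-1}\gtrsim\sigma^{n-1}$. This contradicts \eqref{deg}.
\end{proof}

\begin{claim}\label{inv}
Let $G$ act birationally on a variety $Y$, and let $\pi:Y\dashrightarrow X$ be dominant and equivariant. Let $\varphi:Y\dashrightarrow B$ be an invariant fibration, possibly with $B$ a point, whose general fibre $Z_b$ has $\dim\pi(Z_b)>0$.
\begin{itemize}
\item[(1)] Let $\psi_b$ be an algebraic family of rational maps from the $Z_b$ to projective spaces, which $G$ permutes up to linear isomorphisms. Then $\pi$ is not constant on the components of the general fibres of $\psi_b$.
\item[(2)] If the general fibre of $\pi$ is irreducible, then $Z_b$ dominates $X$.
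\end{itemize}
\end{claim}

\begin{proof}
(1) Otherwise $\pi|_{Z_b}$ factors through a smooth model $\bar Z_b$ of the base of the Stein factorization of $\psi_b$. We may take both maps to be regular on $\bar Z_b$. There the hyperplane class $h$ is free and big. The number $\theta\cdot h^{\dim\bar Z_b-1}$ is independent of the general point $b$, while $g$ multiplies it by $\chi(g)$. So it is zero, contrary to Claim \ref{sesh}(2).

(2) We may refine $\varphi$ until $\dim Z_b$ is minimal, subject to the hypotheses. Consider the map from $Z_b$ to a Grassmannian given by
$$\psi_b(y)=d\varphi(\ker d\pi_y)\subset T_bB.$$
The components of its fibres form an invariant fibration, which $\pi$ does not contract by (1). By minimality $\psi_b$ is constant. Hence the distribution $\ker d\varphi+\ker d\pi$ is stable under brackets with $\ker d\varphi$, and so is involutive. It descends to a $G$-invariant foliation on $X$ with leaves $\pi(Z_b)$. Primitivity gives the result.
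\end{proof}

Let $E_i$ be the null prime divisors of $X$, and let $\nu_i<\nu$ be the numerical dimension of $\theta|_{E_i}$. Let $E\subset\hX$ be the union of the $E_i$ and the exceptional divisors, and put $U=\hX\setminus E$.

\begin{claim}\label{neg}
\begin{itemize}
\item[(1)] For each $j$, the form $BB'\theta^j\omega^{n-2-j}$ is negative definite on the span of the $E_i$ with $\nu_i=j$.
\item[(2)] Let $x$ be a movable class on $X$ with $x\gamma=0$, fixed by some $g$ with $\chi(g)\ne1$. Then $x\equiv0$.
\item[(3)] The matrix $(E_iE_kL_0^{n-2})$ is negative definite for some ample divisor $L_0$.
\end{itemize}
\end{claim}

\begin{proof}
Suppose that (1) fails. The off-diagonal entries are $\ge0$, so some non-zero effective combination $x$ has non-negative square. It is fixed by some $g$ with $\chi(g)\ne1$. If instead (2) fails, let $j<\nu$ be maximal with $x\theta^j\not\equiv0$.

In both cases Claim \ref{hodge}(1) gives $(x-c\theta)\theta^j\equiv0$ with $c>0$. By Claim \ref{hodge}(2) we may apply $g^*$, and get $(x-c\chi(g)\theta)\theta^j\equiv0$. So $\theta^{j+1}\equiv0$, a contradiction.

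For (3), take the matrix for $\theta+\delta\omega$ and rescale $E_i$ by $\delta^{-(n-2-\nu_i)/2}$. As $\delta\to0$ it tends to a block diagonal matrix, whose blocks are positive multiples of those in (1). So a nearby rational class will do.
\end{proof}

We shall remove base points by the following observation. Let $V$ be a vector space, and let $\ell\le k$. At a non-zero point $v\in V^*$, the pairing $(F,\partial)\mapsto(\partial F)(v)$ between $\Sym^kV$ and $\Sym^\ell V^*$ has rank $\dim\Sym^\ell V$. Therefore:
\begin{itemize}
\item[$(*)$] if two subspaces of $\Sym^kV$ and $\Sym^\ell V^*$ have codimensions adding up to less than $\dim\Sym^\ell V$, their contractions have no common zero on $\PP(V)$.
\end{itemize}
We call a $\Q$-divisor on $\PP(\cE)$ {\it generically free} if its stable base locus does not dominate $\hX$.

\begin{claim}\label{flat}
There are nef $\Q$-divisors $D_i\equiv t_i\theta+o(1)$ on $\hX$ such that $\zeta+D_i$ is generically free on $\PP(\Omega)$. Moreover $\ch_2(\cE)\Phi\ge0$ for every tensor bundle $\cE$.
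\end{claim}

\begin{proof}
Fix a large integer $b$. For large divisible $m$ and some $k\asymp\sigma m$, the bundle of $k$-jets of $\cO(mL)$ contains a trivial sheaf of the same rank $R=\sum_{j\le k}R_j$. Here $R_j$ is the rank of $\Sym^j\Omega$. Twisting by $bmL$, we get
$$\sum_{j\le k}h^0\big(\Sym^j\Omega\,((b+1)mL)\big)\ge R\,h^0(bmL).$$
Let $s_j$ be the rank of the subsheaf generated by the sections in the $j$-th term. By \eqref{slopes} and Claim \ref{count}, this term is at most $s_j((b+2)m)^nL^n/n!$. Hence $s_j\ge(1-C/b)R_j$ for some $j\ge k/2$.

We may assume that $T(H)$ is globally generated. Apply $(*)$ to these sections and to those of $\Sym^\ell T(\ell H)$, with $\ell\asymp b^{-1/(n-1)}j$. It follows that $\zeta+D$ is generically free for
$$D=\frac{(b+1)mL+\ell H}{j-\ell}\equiv t\theta+O\big(b\delta/\sigma+b^{-1/(n-1)}\big).$$
Taking $b$ large and then $\delta$ small gives the first assertion.

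Put $S=\zeta+D$, and assume that $\zeta+H$ is ample. Start from $Z_0=\PP(\Omega)$ and cut successively by general members of $|S|_\Q$. Write $Z_{j-1}\cdot S=Z_j+Z_j'$, where $Z_j$ collects the components dominating $\hX$. Then $Z_n=0$, so $S^n=\sum_{j=1}^nS^{n-j}Z'_j$. As $Z'_j\Phi H^2=0$ and $S+H$ is nef, we have $S^{n-j}HZ'_j\Phi\ge0$ and
$$0\le(S+H)^{n-j+1}Z'_j\Phi=S^{n-j+1}Z'_j\Phi+(n-j+1)S^{n-j}HZ'_j\Phi.$$
Summing, we obtain $S^{n+1}\Phi\ge-nS^nH\Phi$. Since $K\Phi\equiv0$, this reads
$$-c_2(\Omega)\Phi+\tbinom{n+1}2D^2\Phi\ge-n^2DH\Phi.$$
Since $\theta\Phi\equiv0$, the limit is $c_2(\Omega)\Phi\le0$. Finally, modulo $K^2$, the class $\ch_2(\cE)$ is a non-negative multiple of $-c_2(\Omega)$.
\end{proof}

Put $l=n-\nu-1\ge1$. Let $\hX=X_0\supset X_1\supset\dots\supset X_l$ be cut out by very general members of $|\omega|$. For $j<l$, put $\Phi_j=\theta^\nu\omega^{l-1-j}$ on $X_j$.

\begin{claim}\label{van}
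Let $j<l$, and let $\cV$ be a tensor bundle of $\hX$. Let $A$ be a divisor on $X_j$ with $A\Phi_j\equiv A_0\Phi_j$ for an ample real class $A_0$ on $X$. Then $H^1(U\cap X_j,\cV(-A))=0$.
\end{claim}

\begin{proof}
By Claim \ref{flat}, the $\Q$-twist of $\Omega$ by $D_i$ is nef on every curve through a very general point. Since $D_i\Phi\to0$ and $K\Phi\equiv0$, the bundle $\cV|_{X_j}$ is semistable of degree zero with respect to $\Phi_jA_0$. Put $a=A^2\Phi_j>0$, and consider an extension on $X_j$,
$$0\to\cV\to\cW\to\cO(A)\to0.$$
The Harder--Narasimhan quotients of $\cW$ have ranks $r_i$ and degrees $a_i\ge0$, with $\sum a_i=a$. By Claim \ref{flat} and \eqref{bog},
$$a\le2\ch_2(\cW)\Phi_j\le\sum\frac{a_i^2}{r_ia}\le a.$$
So $\cW$ has a subsheaf of rank one and degree $a$. Its reflexive hull is $\cO(A-B)$, with $B$ effective and $B\Phi_jA_0=0$. Thus the extension splits away from a null divisor $B$ of $X_j$. The same argument applies to $A-kE$ for every $k$. So the claim holds on $X_j$ provided that all null divisors of $X_j$ lie in $E$.

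We prove this last property by induction on $j$. It is clear for $j=0$. Let $j\ge1$, and let $B$ be null on $X_j$, so that $B\Phi_j\equiv0$. Note that $\dim X_j\ge\nu+2\ge3$. By \cite{RS}, a normal projective variety of dimension $\ge4$ has the same class group as its general hyperplane section. So $B\sim M|_{X_j}$ modulo exceptional divisors, for some $M$ on $X_{j-1}$, and $M\Phi_{j-1}\equiv0$. By induction $H^1(U\cap X_{j-1},\cO(M-\omega))=0$. Hence the section defining $B$ lifts to $U\cap X_{j-1}$. The zero divisor of the lift is null, and so misses $U$. Therefore $B\subset E$.
\end{proof}

\begin{claim}\label{sec}
For every tensor bundle $\cE$ there is $c>0$ with the following property. For all small $\delta$ there is a $\Q$-divisor $N\ge0$ supported on $E$, with $N\cdot L^{n-1}\le L^n$, such that $a\zeta+L+N$ is generically free on $\PP(\cE)$ for all rational $0\le a\le c\sqrt\delta$. The image of $N$ on $X$ is $G$-invariant.
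\end{claim}

\begin{proof}
Let $\alpha=\eta\sqrt\delta$, where $\eta$ is a small constant. Let $m$ be large and divisible, let $k\le\alpha m$, and let $\cV=\Sym^k\cE$ have rank $R$. Put $S=X_l$ and $t=\lceil m(\delta+\delta^2)\rceil$. Let $S_t$ be the subscheme defined by $I_S^t$.

The sheaf $I_S^t$ has a filtration whose quotients are of the form $\cO_{X_j}(-t\omega)$ with $j<l$. The divisor $t\omega-mL$ satisfies the hypothesis of Claim \ref{van}. So every section of $\cV(mL)$ on $S_t$ lifts to $U$.

Let $b=\lceil C\alpha m\rceil$, and put $\cV_i=\cV(mL+bH-i\omega)$ for $0\le i<t$. By Kodaira vanishing on the projective bundles, $\cV_i$ has no higher cohomology on $S$, nor on $S\cap H$ for a general member of $|H|$. Consider the sections of $\cV(mL+bH)$ on $S_t$ which vanish on $b$ general members of $|H|$. Counting them gives
$$h^0(S_t,\cV(mL))\ge\sum_{i<t}\binom{i+l-1}{l-1}\big(\chi(S,\cV_i)-b\,\chi(S\cap H,\cV_i)\big),$$
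where $\chi$ is the Euler characteristic. Now $\dim S=\nu+1$, $\theta^{\nu+1}\equiv0$, $\theta^\nu S=\gamma$ and $c_1(\cE)\gamma=0$. Expanding the Riemann--Roch formula in powers of $\theta$, we find
$$\chi(S,\cV_i)-b\,\chi(S\cap H,\cV_i)=\frac{Rm^\nu}{\nu!}\big((m\delta-i)\,\omega\gamma+O(\alpha^2m)\big).$$
Summing over $i$, we obtain
\begin{equation}\label{full}
h^0(U,\cV(mL))\ge\big(1-O(\eta^2+\delta)\big)\,R\,m^nL^n/n!.
\end{equation}

Let $B=\sum b_iE_i$ be the polar divisor on $X$ of such a section. We may assume that $\cE^*(H)$ is nef. If $b_i>0$ and $\nu_i=j$, the leading term along $E_i$ gives
$$(kH+mL+B)\,E_i\,\theta^j\omega^{n-2-j}\ge0.$$
Here neither $m\theta$ nor the components $E_{i'}$ with $\nu_{i'}<j$ contribute. By Claim \ref{neg}(1) and descending induction on $j$, we get $b_i\lesssim k+m\delta\lesssim\alpha m$.

Now apply Claim \ref{count} on the smooth locus of $X$, using \eqref{deg} and \eqref{slopes}. Together with \eqref{full}, it shows that our sections generate a subsheaf of rank at least $(1-O(\eta^2+\sqrt\delta))R$.

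Do this for $\Sym^{2\ell}\cE$ and for $\Sym^\ell\cE^*$, with $\ell=\lfloor\alpha m/2\rfloor$. If $\eta$ is small, $(*)$ shows that $\frac\ell{2m}\zeta+L+N$ is generically free. Here $N$ is $O(\alpha)\sum E_i$ plus an exceptional divisor. Smaller values of $a$ follow by taking convex combinations with $L+N$.
\end{proof}

\begin{setup}\label{mono}
{\bf The monodromy group}
\end{setup}

The $\gamma$-degree is well defined for sheaves on $U$, and it is positive on every prime divisor of $U$. So a morphism between semistable reflexive sheaves of degree zero on $U$ has constant rank in codimension one. Also $H^0(U,\cO)=\C$ by Claim \ref{fin}. Hence the subquotients of tensor bundles by saturated subsheaves of degree zero, taken modulo codimension two, form a Tannakian category generated by $T$. It is neutral by \cite[6.20]{De}.

We obtain an algebraic group $\bH\le\GL_n(\C)$ and a connected reduction $\cP$ of the frame bundle to $\bH$, over a big open set $U'\subset U$. Saturated subsheaves of degree zero in a tensor bundle correspond to $\bH$-stable subspaces.

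These subsheaves are preserved by $G$. Indeed, let $M$ be the determinant of the quotient by one of them. The generic nefness in Claim \ref{flat} gives $M\theta^\nu\ge0$ against products of ample classes of $X$. Since $M\gamma=0$, multilinearity gives $M\theta^\nu\equiv0$, and this condition is $G$-invariant by Claim \ref{hodge}(2). Hence $G$ preserves $\ad\cP\subset\End T$. For the same reason its elements lift to the finite Galois cover $\tilde X\to X$ which extends $\tilde U:=\cP/\bH^0\to U'$.

Let $\cE$ be a tensor bundle, and let $Z\subset\PP(\cE)$ be a subvariety dominating $\hX$, with general fibre $Z_x$ of dimension $k$. Let $M_Z$ be the push-forward of $\zeta^{k+1}Z$ to $X$. The Chow form of $Z$ is a non-zero map
$$\cO(-M_Z)\longrightarrow\cT:=(\Sym^{\deg Z_x}\cE^*)^{\otimes(k+1)}.$$
Therefore $M_Z\gamma\ge0$, with equality exactly when $Z_x$ is $\bH$-stable.

\begin{claim}\label{disc}
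Given $\cE$ and a bound for $\deg Z_x$, there is $c>0$ with the following property. If $Z$ is a general member of an irreducible $G$-invariant family and $M_Z\gamma<c$, then $Z_x$ is $\bH$-stable.
\end{claim}

\begin{proof}
We work with reflexive sheaves on $X$. As $\Cl(X)$ is discrete, $M=M_Z$ is constant in the family, and so is $G$-invariant. The kernel of $H^0(\cT(M))\otimes\cO(-M)\to\cT$ defines an equivariant map to a Grassmannian. This map is constant by primitivity and Claim \ref{inv}(1), so the kernel is zero. Thus $\cT$ has an invariant subsheaf of degree $-h^0(\cT(M))\,M\gamma$.

It remains to show that the degrees of invariant subsheaves form a closed discrete set. Choose a maximal chain of saturated invariant subsheaves of $\cT$. Any invariant subsheaf induces, in each quotient of the chain, either zero or a subsheaf of full rank. In the second case the divisorial part of the cokernel is periodic. We conclude by Claim \ref{fin}(2).
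\end{proof}

\begin{setup}\label{flag}
{\bf Solvability of $\bH^0$}
\end{setup}

Suppose that $\bH^0$ is not solvable, so that its flag variety has dimension $e\ge1$. The Borel subalgebras of $\ad\cP$ form a flag bundle over $U'$. It has a Pl\"ucker embedding in $\PP(\cE)$, for a tensor bundle $\cE$. Let $Y$ be a resolution of its closure which is an isomorphism over $U'$ and is $G$-equivariant over the codimension one points of $X$. Put
$$d=\dim Y=n+e,\qquad W=\PP\big(\cO(\zeta_1)\oplus\cO(\zeta_2)\big)\longrightarrow Y\times Y,$$
where the subscripts indicate the factors. Let $\xi$ be the tautological class of $W$. Both $G\times G$ and the exchange of the factors act birationally on $W$.

Let $q$ be a large integer, and put $a=q\sigma$. We always take $\delta$ small in terms of $q$, and the constants below are independent of $q$ unless marked otherwise. Since $\sigma\ll\sqrt\delta$, Claim \ref{sec} applies to $2a$. This is the essential use of $\nu<n/2$. Put
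$$D=L+N,\qquad P=a\zeta+D\ \text{ on }Y,\qquad P_W=a\xi+D_1+D_2\ \text{ on }W.$$
Let $A$ and $A_W$ be normalized moving parts of $P$ and $P_W$, as in Claim \ref{gap}. We may assume that they equal $a\zeta$ and $a\xi$ on the general fibres over $X$ and $X\times X$.

Construct a flag on $Y$ as follows. Cut by $n-1$ general members of multiples of $L$ to reach the preimage of $\Gamma_0$. Then cut by $e$ general members of multiples of $a\zeta+L$, which is ample on $\PP(\cE|_{\Gamma_0})$ by \eqref{slopes}. Let $\Gamma$ be the resulting curve. As $M_Y\gamma=0$, we have
$$L\cdot\Gamma\asymp(a\zeta+L)\cdot\Gamma\asymp P\cdot\Gamma,\qquad g^*P\cdot\Gamma\lesssim L\cdot\Gamma\quad(g\in\Sigma).$$
Over $U'$, the bundle $T_Y$ is an extension of $T$ by a quotient of $\ad\cP$. The discrepancy along $E$ is bounded by a fixed multiple of $E$. So \eqref{deg} and \eqref{slopes} give
\begin{equation}\label{omY}
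\mu_{\max}(\Omega_Y|_\Gamma)\lesssim L\cdot\Gamma.
\end{equation}

By Claim \ref{count}, a $\Q$-divisor $Q$ with $Q\cdot\Gamma\lesssim L\cdot\Gamma$ has volume $\lesssim a^e\sigma^n$. This remains true if we count sections over a neighbourhood of $\Gamma$. On $W$ we use the decomposition
\begin{equation}\label{kun}
H^0(mP_W)=\bigoplus_{j=0}^{am}H^0(j\zeta+mD)\otimes H^0((am-j)\zeta+mD),
\end{equation}
which also holds over open subsets of $X$. Lower bounds for the volumes come from $A^eL^n$ and $A_W^{2e+1}(L_1+L_2)^{2n}$, since $2P-L$ and $2P_W-L_1-L_2$ are $\Q$-effective. We find
$$s_1:=\vol(P)^{1/d}\asymp\sigma q^{e/d},\qquad s_2:=\vol(P_W)^{1/(2d+1)}\asymp\sigma q^{(2e+1)/(2d+1)}.$$
The same estimates show that Claim \ref{gap} applies to $Y$ and to $W$, for the groups above, with $\kappa$ independent of $q$ and $\delta$. For large $q$ we have $s_1,s_2<a$, and the ratio $s_2/s_1$ is as large as we wish. So the next two claims contradict each other.

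\begin{claim}\label{nogap}
$\varepsilon(A)\gtrsim s_1$ and $\varepsilon(A_W)\gtrsim s_2$.
\end{claim}

\begin{proof}
Otherwise Claim \ref{gap} gives an invariant fibration on $Y$ or $W$, with fibre $Z$. A curve through a general point of a fibre over $X$ or $X\times X$ has degree at least $a$ times its multiplicity. So, by (i), $Z$ does not lie in such a fibre.

If the fibration is on $Y$, put $Y'=Y$ and $Z'=Z$. If it is on $W$, let $Y'=\PP_Y(\cO(\zeta)\oplus\cO)$ be a very general fibre of the second projection $W\to Y$. Let $Z'$ be the fibre of the induced $G$-invariant fibration on $Y'$. Then $Z'\ne Y'$, since otherwise symmetry would give $Z=W$. Also $Z'$ is not contracted to a point of $X$. Otherwise Claim \ref{inv}(1), applied to $G\times1$ and the second projection, would show that $Z$ is contracted in the first factor $X$. By symmetry it would be contracted in both.

In either case $Z'$ dominates $X$, by Claim \ref{inv}(2). We write $\zeta$ for the tautological class of $Y'$. This variety maps birationally to a subvariety of $\PP(\cE)$ or $\PP(\cE\oplus\cO)$. The general fibre of that subvariety is the flag variety or the cone over it, and we call its dimension $e'$. The group $\bH^0$ has a dense orbit on this fibre, because a Borel subgroup acts non-trivially on the top exterior power of its Lie algebra.

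For an effective cycle $V$ on $Y'$ of codimension $j\le e'$, put
$$\|V\|=(\zeta+D/a)^{e'-j+1}V\gamma=M_V\gamma+(e'-j+1)(\deg V_x)\,L\gamma/a,$$
where $M_V$ is the push-forward of $\zeta^{e'-j+1}V$. Both terms are non-negative. For dominant components this follows from \ref{mono}, and for the others $M_V$ is effective. Also $\|Y'\|\lesssim\delta/a$.

Cut $Y'$ successively by general members of the system in (ii), keeping only the components that contain $Z'$. If $Z'$ has codimension $j$, we obtain
$$(c\sigma)^j\,\|Z'\|\le a^j\,\|Y'\|.$$
Hence $\deg Z'_x\le C(q)$ and $M_{Z'}\gamma\le C(q)\delta/\sigma$. For small $\delta$, Claim \ref{disc} shows that $Z'_x$ is $\bH$-stable. But it is a proper subvariety meeting the dense orbit, a contradiction.
\end{proof}

\begin{claim}\label{frob}
The inequalities of Claim $\ref{nogap}$ imply $s_2\lesssim s_1$.
\end{claim}

\begin{proof}
Fix a very general point $y\in Y$, and let $F$ be the exceptional divisor of its blowup. Consider the classes
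$$Q=D+\beta\zeta+tK_Y,\qquad0\le\beta\le a,\quad0\le t\le1.$$
We first show that $Q-C_1s_1F$ is not pseudo-effective, for a suitable constant $C_1$. Otherwise, after adding a small ample class to $Q$, a normalized moving part $A'$ of $Q$ has a member of multiplicity $\ge C_1s_1$ at $y$. Using \eqref{omY}, we get
$$C_1s_1\,\varepsilon(A)^{d-1}\le A'A^{d-1}\le\vol(P+Q)\lesssim s_1^d,$$
which bounds $C_1$. By \cite{BDPP} and compactness, there are finitely many complete intersection curves on birational models such that each class $Q-C_1s_1F$ is negative on one of them.

Fix also a point $w\in W$ and an integer $m_0$ such that $m_0P_W$ separates jets of order $\gtrsim s_2m_0$ at $w$. By \eqref{omY}, the twist of $T_Y|_\Gamma$ by $CL$ is ample. These data, the flag, and the curves just chosen are finite in number. So they specialize, with the stated properties, to algebraically closed fields of arbitrarily large characteristic $p$. We work over such a field.

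Choose a multiple $m$ of $m_0$, with $m\asymp p/s_2$, such that $mP_W$ separates jets of order $(2d+1)p$ at $w$. Let $w$ lie over $(y_1,y_2)$. Let $x$ and $x'$ be local coordinates at these points, and let $z$ be the fibre coordinate, with $z(w)=1$. The sections of $mP_W$ surject onto
$$\cO_w/(x_i^p,\ x_i'^{\,p},\ z^p-1).$$
The $j$-th summand of \eqref{kun} carries the factor $z^j$. Hence the summands with $p\mid j$ surject onto $\cO_{y_1}/(x_i^p)\otimes\cO_{y_2}/(x_i'^{\,p})$.

Let $\mathrm{Fr}$ be the Frobenius morphism of $Y$. Consider the bundles of rank $R=p^d$
$$\cG_1=\mathrm{Fr}_*\cO(mD),\qquad\cG_2=\mathrm{Fr}_*\cO(am\zeta+mD).$$
We have just found $R^2$ sections of bundles $\cG_1(i\zeta)\boxtimes\cG_2(-i\zeta)$, with $0\le i\le am/p$, which form a basis at $(y_1,y_2)$. Their determinant is a non-zero section of a line bundle $\cL_1\boxtimes\cL_2$. Since $c_1(\cG_1)\equiv\frac Rp\big(mD+\frac{p-1}2K_Y\big)$, we have
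$$\cL_1\equiv\frac{R^2m}p\,Q$$
with $Q$ as above and $t=(p-1)/2m$.

On the diagonal the twists by $\pm i\zeta$ cancel. So all our sections restrict to sections of the one bundle $\cG_1\otimes\cG_2$. The bundle $\mathrm{Fr}^*\cG_1$ has a filtration whose quotients are subbundles of $\Omega_Y^{\otimes k}(mD)$, with $k\le dp$ \cite[Theorem 3.7]{Su}. Tensor powers of a nef bundle are nef in any characteristic. Hence Claim \ref{count} gives
$$h^0(\cG_1\otimes\cG_2)=h^0\big(\mathrm{Fr}^*\cG_1\,(am\zeta+mD)\big)\lesssim R\,(ms_1)^d\asymp R^2(s_1/s_2)^d.$$

Suppose that $s_2/s_1$ is large. Then the matrix of our sections has rank $\le R^2/2$ on the diagonal, and its determinant vanishes there to order $\ge R^2/2$. Restrict it to a general slice $Y\times\{y'\}$, and specialize $y'$ to $y$ by semicontinuity. We get a non-zero section of $\cL_1$ of multiplicity $\ge R^2/2$ at $y$. Intersecting its strict transform with the curves chosen above gives $p/2m<C_1s_1$. That is, $s_2\lesssim s_1$.
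\end{proof}

This contradiction shows that $\bH^0$ is solvable.

\begin{claim}\label{vf}
$\tilde U$ carries a non-zero vector field.
\end{claim}

\begin{proof}
By the Lie--Kolchin theorem, $T_{\tilde U}$ has a line subbundle $\cF$ associated with a weight of $\bH^0$. There are finitely many weights, and $\operatorname{Hom}(\cF,T_{\tilde U})$ is finite-dimensional. So we may choose $\cF$ invariant under a lift of some $g$ with $\chi(g)\ne1$.

Extend $\cF$ to a foliation on a resolution of $\tilde X$. Its leaves are not algebraic, by Claim \ref{sesh}(2). So $K_\cF$ is pseudo-effective, by the Bogomolov--McQuillan theorem \cite[Theorem 1.1]{CP}.

The push-forward $M$ of $K_\cF$ to $X$ is $g$-invariant. On $U'$ it is associated with a character of $\bH$, so $M\gamma=0$. By Claim \ref{neg}(2), $P_\sigma(M)\equiv0$, and hence $P_\sigma(K_\cF)\equiv0$. Thus $K_\cF$ is numerically equivalent to an effective divisor of $\gamma$-degree zero, which misses $\tilde U$. By Claim \ref{fin}(1), $\cF$ is torsion on $\tilde U$. As $\bH^0$ is connected, the weight is trivial, and so is $\cF$.
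\end{proof}

\begin{setup}
{\bf End of the proof of Theorem \ref{ThB}}
\end{setup}

Let $\mathfrak g=H^0(\tilde U,T_{\tilde U})$, a non-zero finite-dimensional Lie algebra. Let $\tilde E\subset\tilde X$ be the preimage of $\bigcup E_i$. By normality, each $v\in\mathfrak g$ extends to $\tilde X\setminus\tilde E$ and has a local flow there. We show that $\exp v$ is birational for small $v$.

Take a general linear system of dimension $n-2$ in a large multiple of the divisor $L_0$ of Claim \ref{neg}(3). It defines a fibration $\tilde X\dashrightarrow\PP^{n-2}$ whose general fibres are normal surfaces $S$. They all pass through a base point $x_0\in\tilde U$. The curve $\tilde E\cap S$ is negative definite, so by Grauert's theorem it contracts to finitely many normal points.

Let $h$ be a rational function which is regular at $x_0$. For small $v$, the function $h\circ\exp v$ is meromorphic on $S$ outside a small neighbourhood of $\tilde E\cap S$. By the Hartogs theorem for meromorphic functions on normal Stein surfaces \cite{MP}, it extends to a rational function on $S$.

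Being rational of bounded degree on $S$ is a determinantal condition on the Taylor coefficients at $x_0$. This condition is analytic in $v$ and algebraic in $S$. By Baire's theorem it holds, with a single bound, for all small $v$ and a Zariski dense set of fibres. So it holds on the generic fibre, whose function field is $\C(\tilde X)$. Thus the maps $\exp v$ are birational, and their degrees are bounded by Baire's theorem again.

The Zariski closure of this local group carries a birational group law. By Weil's regularization theorem it defines a connected algebraic group $\bG\ne1$, which acts faithfully on a smooth projective model of $\tilde X$. All lifts of elements of $G$ normalize $\bG$. By Claim \ref{fin}(1), $\bG$ is linear. Fix a lift $g$ of an element on which $\chi\ne1$.

If $\bG$ has non-trivial unipotent elements, the orbits of its general unipotent one-parameter subgroups form an irreducible $g$-invariant covering family of curves. This contradicts Claim \ref{sesh}(2).

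So $\bG$ is a torus. It has a dense orbit by primitivity, so its characters may be viewed as rational functions on $\tilde X$. These are permuted by $g$ up to scalars. The prime divisors of $\tilde X$ along which some character has a zero or a pole form a non-empty finite set, which $g$ permutes. Each of them defines a non-zero cocharacter. Hence a power of $g$ normalizes a one-dimensional subtorus, whose orbits again contradict Claim \ref{sesh}(2). Theorem \ref{ThB} is proved. \qed

\begin{setup}
{\bf Proof of Theorem \ref{ThA}}
\end{setup}

Take $f\in G$ of positive entropy, cohomologically hyperbolic in case (a). By the Perron--Frobenius theorem for commuting maps of a cone, $G$ has non-zero nef eigenvectors $\theta_\pm$ whose characters satisfy $\chi_+(f)>1>\chi_-(f)$. Let $\nu_\pm$ be their numerical dimensions.

Suppose first that $\nu_+,\nu_-\ge n/2$. Eigenvectors for different characters are not proportional. So Claim \ref{hodge}(1) and induction give $\theta_+^i\theta_-^j\not\equiv0$ whenever $i\le\nu_+$, $j\le\nu_-$ and $i+j\le n$. If $i+j=n$, this forces $\chi_+^i\chi_-^j=1$, which holds for at most one such pair. Hence $\nu_\pm=n/2$, $\chi_+\chi_-=1$, and $\theta_++\theta_-$ is nef and big. Computing dynamical degrees with this class gives
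$$d_k(g)=\max\big(\chi_+(g),\chi_+(g)^{-1}\big)^{\min(k,\,n-k)}.$$
Spectral radii of integer matrices of a fixed size form a discrete set. So $G/N(G)\cong\chi_+(G)\cong\Z$, and (2) holds.

We may therefore assume that one of $\theta_\pm$, say $\theta$, has numerical dimension $\nu<n/2$. We show that $G$ is Kummer.

In case (b), let $X'\to X$ be a relative minimal model of a resolution \cite{BCHM}. Any two such models are isomorphic in codimension one, so $G$ acts on $X'$ by pseudo-automorphisms. By the negativity lemma, $-K_{X'}$ is pseudo-effective. So Theorem \ref{ThB} applies.

In case (c), $K_X$ is semi-ample; see Remark \ref{rThA}. As $G$ is primitive and infinite, $K_X\equiv0$, and we are in case (b).

In case (a), we may assume that $X$ is smooth. Let $\omega$ be very ample with $K_X+\omega$ ample. Claim \ref{sesh}(3), which did not use $K\gamma=0$, shows that $K_X+\delta\omega+t\theta$ is big for each $\delta>0$ and all large $t$.

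\begin{claim}\label{mmp}
Fix a small rational $\delta>0$. For large $t$, the minimal model program for $K_X+\delta\omega+t\theta$ with scaling of $\omega$ consists of $K$-negative, $\theta$-trivial steps.
\end{claim}

\begin{proof}
The program terminates by \cite{BCHM}. Suppose that the assertion holds up to a model $X'$. Then $X'$ is terminal and $\theta$ is nef on it. The constants below depend only on $X$, $\omega$ and $\delta$.

For a divisorial valuation $w$, let $A_X(w)$ and $A_{X'}(w)$ be its log discrepancies. Let $m(w)\ge0$ be the order along $w$ of the birational transform of $|\omega|$ on $X'$. The steps so far are $(K+\delta\omega)$-negative, so
\begin{equation}\label{ld}
A_{X'}(w)\ge A_X(w)+\delta\,m(w).
\end{equation}
Every member of $|k\omega|$ has order $\le CkA_X(w)$ along $w$. So its transform on $X'$ has order $\le CkA_{X'}(w)$. If $w$ is centred at a closed point of $X'$, counting sections shows that $A_{X'}(w)^n\vol(w)$ is bounded below. By \cite{XZ}, the index of a $\Q$-Cartier Weil divisor at a klt point is at most $n^n$ divided by the infimum of these numbers. So Cartier indices on $X'$ are bounded.

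Let $\Gamma$ be a curve of minimal degree in the next extremal ray. Then $\omega\cdot\Gamma>0$ and
$$(\delta\omega+t\theta)\cdot\Gamma\le-K_{X'}\cdot\Gamma\le2n.$$
Let $M$ run through divisors giving a basis of $N^1(X)$, and choose $k$ such that $k\omega\pm M$ are ample. By \eqref{ld}, general boundaries $\Delta_\pm\sim_\Q\frac\delta{2k}(k\omega\pm M)$ remain klt on $X'$. So $(K_{X'}+\Delta_\pm)\cdot\Gamma\ge-2n$ by \cite{Ka2}, and $|M\cdot\Gamma|\le C$. The denominators of these numbers are bounded. Hence $\theta\cdot\Gamma$ lies in a finite set independent of $t$. Since $0\le\theta\cdot\Gamma\le2n/t$, it vanishes for large $t$.
\end{proof}

Let $X'$ be the final model. The divisor $N_\delta=N_\sigma(K_X+\delta\omega+t\theta)$ is independent of large $t$, and its components are exactly the divisors contracted by $X\dashrightarrow X'$. It increases as $\delta$ decreases, and has at most $\rho(X)$ components. So its support is constant for small $\delta$. Since $N_{C\delta}\le g^*N_\delta\le N_{\delta/C}$ for some $C=C(g)$, this support is $G$-invariant. Thus $G$ acts by pseudo-automorphisms on the terminal variety $X'$, on which $\theta$ is nef.

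Discard from $N_\delta$ the components whose product with $\theta^\nu$ is $\equiv0$. The remaining part is bounded, and converges as $\delta\to0$ to an invariant divisor $N$. Put $x=K_X-N$. Since $K_X+\delta\omega+t\theta-N_\delta$ is movable and $\theta^{\nu+1}\equiv0$, we have
$$x\theta^\nu\ge0,\qquad x^2\theta^\nu\ge0.$$

\begin{claim}\label{hyp}
$x\theta^\nu\equiv0$.
\end{claim}

\begin{proof}
Suppose not. Consider the limits $\Psi$ of products of $\theta^\nu$ with nef classes, such that $\Psi$ is an eigenvector of $f^*$ as a multilinear form and $x\Psi\not\equiv0$. Choose one of maximal codimension $j\le n-1$. Let $V$ be the quotient of $N^1(X)$ by $\{y\mid y\Psi\equiv0\}$.

All eigenvalues of $f^*$ on $V$ have modulus one. This is clear if $j=n-1$, since then $x$ spans $V$. If it failed for $j\le n-2$, the Perron--Frobenius theorem for $f$ or $f^{-1}$ would give an eigenvector $y$, with eigenvalue $\ne1$, in the closure of the image of the nef cone. Claim \ref{hodge}(1) would then give $xy\Psi\not\equiv0$, contrary to the choice of $j$.

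Put $\omega_k=(f^k)^*\omega$. We have shown that the degree of $\omega_k+\omega_{-k}$ on the non-zero movable class $\Psi\omega^{n-1-j}$ grows at most polynomially in $k$.

On the other hand, let $d_p$ be the largest dynamical degree of $f$. Then
$$(\omega_k+\omega_{-k})^n\ge\omega_k^p\,\omega_{-k}^{n-p}=d_p^{2k}e^{o(k)}.$$
Siu's inequality in higher codimension \cite{Da} gives
$$\omega\,\omega_k^i\,\omega_{-k}^{n-1-i}\le C(\omega_k^i\omega^{n-i})(\omega^{i+1}\omega_{-k}^{n-1-i})=(d_id_{i+1})^ke^{o(k)}.$$
By hyperbolicity, $d_id_{i+1}<d_p^2$ for all $i$. So $\omega_k+\omega_{-k}-e^{ck}\omega$ is big for some $c>0$ and all large $k$. This contradicts the polynomial growth.
\end{proof}

The push-forward of $x$ to $X'$ is $K_{X'}$. By Claim \ref{hodge}(2), $K_{X'}\theta^\nu\equiv0$. So Theorem \ref{ThB} applies to $X'$, and Theorem \ref{ThA} is proved. \qed

\begin{setup}
{\bf Proof of Corollary \ref{CorB}}
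\end{setup}

Since $n\ge3$, each of the four conditions excludes alternative (2) of Theorem \ref{ThA}. For the last one, recall that $d_1(g^{-1})=d_{n-1}(g)$. The final assertions are the case of a cyclic group; curves have no cohomologically hyperbolic automorphisms. \qed

\begin{thebibliography}{BCHM}

\bibitem[AI]{AI} F. Ambro and A. Ito, Successive minima of line bundles, Adv. Math. 365 (2020).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. 22 (2013).

\bibitem[CP]{CP} F. Campana and M. P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. IH\'ES 129 (2019).

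\bibitem[CaP]{CaP} J. Cao and M. P\u aun, Jet estimates and canonical non-vanishing -- a survey, arXiv:2612.21064.

\bibitem[Da]{Da} N.-B. Dang, Degrees of iterates of rational maps on normal projective varieties, Proc. London Math. Soc. 121 (2020).

\bibitem[De]{De} P. Deligne, Cat\'egories tannakiennes, The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[DHZ]{DHZ} T.-C. Dinh, F. Hu and D.-Q. Zhang, Compact K\"ahler manifolds admitting large solvable groups of automorphisms, Adv. Math. 281 (2015).

\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, Groupes commutatifs d'automorphismes d'une vari\'et\'e k\"ahl\'erienne compacte, Duke Math. J. 123 (2004).

\bibitem[EKL]{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, Local positivity of ample line bundles, J. Differential Geom. 42 (1995).

\bibitem[GKP]{GKP} D. Greb, S. Kebekus and T. Peternell, Movable curves and semistable sheaves, Int. Math. Res. Not. (2016).

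\bibitem[HQZ]{HQZ} J. Han, L. Qi and Z. Zhuang, Boundedness in general type MMP, preprint, 2025.

\bibitem[HP]{HP} A. H\"oring and T. Peternell, Algebraic integrability of foliations with numerically trivial canonical bundle, Invent. Math. 216 (2019).

\bibitem[HL]{HL} F. Hu and S. Li, Free abelian group actions on normal projective varieties: sub-maximal dynamical rank case, arXiv:1907.00229.

\bibitem[HK]{HK} J.-M. Hwang and J. Keum, Seshadri-exceptional foliations, Math. Ann. 325 (2003).

\bibitem[Ka1]{Ka1} Y. Kawamata, Characterization of abelian varieties, Compositio Math. 43 (1981).

\bibitem[Ka2]{Ka2} Y. Kawamata, On the length of an extremal rational curve, Invent. Math. 105 (1991).

\bibitem[Le]{Le} J. Lesieutre, Some constraints on positive entropy automorphisms of smooth threefolds, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem[LB]{LB} F. Lo Bianco, On the primitivity of birational transformations of irreducible holomorphic symplectic manifolds, Int. Math. Res. Not. (2019).

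\bibitem[MP]{MP} J. Merker and E. Porten, The Hartogs extension theorem on $(n-1)$-complete complex spaces, J. Reine Angew. Math. 637 (2009).

\bibitem[Na]{Na} N. Nakayama, Zariski-decomposition and abundance, MSJ Memoirs 14, 2004.

\bibitem[Og1]{Og1} K. Oguiso, Some aspects of explicit birational geometry inspired by complex dynamics, Proc. ICM 2014, arXiv:1404.2982.

\bibitem[Og2]{Og2} K. Oguiso, Automorphisms of Calabi--Yau threefolds from algebraic dynamics and the second Chern class, arXiv:2407.17297.

\bibitem[OT]{OT} K. Oguiso and T. T. Truong, Explicit examples of rational and Calabi--Yau threefolds with primitive automorphisms of positive entropy, J. Math. Sci. Univ. Tokyo 22 (2015).

\bibitem[OAI]{OAI} OpenAI, Log abundance in characteristic zero, preprint, 2026, github.com/openai/math.

\bibitem[RS]{RS} G. V. Ravindra and V. Srinivas, The Grothendieck--Lefschetz theorem for normal projective varieties, J. Algebraic Geom. 15 (2006).

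\bibitem[Su]{Su} X. Sun, Direct images of bundles under Frobenius morphism, Invent. Math. 173 (2008).

\bibitem[Xi]{Xi} J. Xie, Algebraic dynamics and recursive inequalities, preprint, 2024.

\bibitem[XZ]{XZ} C. Xu and Z. Zhuang, Uniqueness of the minimizer of the normalized volume function, Camb. J. Math. 9 (2021).

\bibitem[Z1]{Z1} D.-Q. Zhang, A theorem of Tits type for compact K\"ahler manifolds, Invent. Math. 176 (2009).

\bibitem[Z2]{Z2} D.-Q. Zhang, Automorphism groups of positive entropy on minimal projective varieties, Adv. Math. 225 (2010).

\bibitem[Z3]{Z3} D.-Q. Zhang, $n$-dimensional projective varieties with the action of an abelian group of rank $n-1$, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Zo]{Zo} G. Zhong, Existence of the equivariant minimal model program for compact K\"ahler threefolds with the action of an abelian group of maximal rank, arXiv:2203.07243.

\end{thebibliography}

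\end{document}
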